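\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\caA}{\mathcal{A}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caN}{\mathcal{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\ZC}{Z(\mathcal{C})}
\newcommand{\Tube}{\mathrm{Tube}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
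\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Anyon Sectors of Levin-Wen Models \\ A Short Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bols and Kj\ae r that, for any unitary fusion category $\caC$, the simple objects of the unitary Drinfeld center $\ZC$ label the irreducible anyon sectors of the Levin-Wen model. We compress a local observable by the ground state constraints outside a hole. The result commutes with the tube algebra of a large circle, which forces it into a fixed finite dimensional algebra at the hole. The sectors correspond to the simple summands of that algebra. The proof needs no string operators, no TQFT inner product and no analysis of reduced density matrices. It also shows that every anyon representation is a direct sum of irreducible ones.
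\end{abstract}

\section{Introduction} \label{sec:introduction}

Sector theory describes the charges of a quantum system as representations of its observable algebra that cannot be told apart from the vacuum in suitable unbounded regions \cite{DHR, BF}. For spin systems in the plane these regions are cones, and the resulting \emph{anyon sectors} are an invariant of gapped phases \cite{Naaijkens, Ogata}. To compute this invariant one has to exhibit representations that satisfy the cone criterion, and then show that there are no others.

Bols and Vadnerkar did this for Kitaev's quantum double models \cite{BV}. Bols and Kj\ae r \cite{BK1} did it for the Levin-Wen model \cite{LW} over any unitary fusion category $\caC$, and found one irreducible sector for each simple object of $\ZC$. Their proof identifies local ground spaces unitarily with the state spaces of the Turaev-Viro TQFT on punctured spheres and determines the reduced density matrices of their vectors. It then builds string operators as infinite circuits of pair creation and hopping gates, and proves that these produce irreducible representations. More recently, Kato and Ogata \cite{KO} matched the irreducible sectors of any state obeying the entanglement bootstrap axioms \cite{SKK} with the extreme points of the information convex set of an annulus. This offers a second route, resting on the theory of quantum Markov states. To reach $\ZC$ along it one must still verify the axioms for the Levin-Wen state and compute the convex set, as is done in \cite[Section~4]{BK1}.

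The proof given here rests on one observation. The ground space of an annulus is a space of string diagrams, on which the tube algebras of the two boundary circles act. A one-line computation shows that they are each other's commutants. An observable supported away from the outer boundary commutes with the outer tube algebra, so its compression to the ground space belongs to the inner one. Sending the outer boundary to infinity compresses the whole observable algebra onto a finite dimensional algebra. Existence, irreducibility, disjointness and completeness of the representations with an excitation in the hole then all follow from a single identity, Eq.~\eqref{eq:key}. Two short arguments show that these representations are exactly the irreducible ones satisfying the cone criterion. Since commutants do not depend on an inner product, we never compute one. We never move or fuse anyons either, and $\ZC$ enters only through the classical description of the center of Ocneanu's tube algebra. In return, the proof does not produce the explicit string operators of \cite{BK1}, and it says nothing about fusion and braiding, for which see \cite{BK2}.

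Several ingredients are borrowed. The description of ground spaces by string diagrams is due to \cite{LW, KKR, Kirillov}, and we follow \cite{BK1} in placing the diagrams and the tube operators on the lattice. That excitations should be modules over an algebra attached to an annulus is a familiar idea \cite{LanWen, Haah}. For a disk, the compression statement is the local topological order property of \cite{QW, JNPW}. From \cite{JNPW} we take the method of identifying a compression through the boundary operators with which it commutes, and of defining states by compression. Deducing the cone criterion from agreement with the vacuum on a cone is also the strategy of \cite{KO}. The trace argument that we use for this step goes back to \cite{KMSW, Naaijkens}, compare \cite[Lemma~5.3]{Ogata}. Covering the plane by two cones to prove the converse comes from \cite{BV}. No result of \cite{BK1} or \cite{KO} is assumed. Besides the facts needed to define the model, we quote only the graphical calculus, Theorem~\ref{thm:ocneanu} on the tube algebra, and textbook facts about von Neumann algebras.

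Section~\ref{sec:model} recalls the model and states the theorem. Section~\ref{sec:tube} computes the commutants of tube actions, and Section~\ref{sec:skein subspaces} uses them to compress local observables. In Section~\ref{sec:anyon states} we classify the irreducible representations with an excitation in a hole. We verify the superselection criterion for them in Section~\ref{sec:criterion}, and show in Section~\ref{sec:completeness} that they exhaust the irreducible anyon sectors. Appendix~\ref{app:skein} proves two standard lemmas on string diagrams.

\setcounter{tocdepth}{1}
\tableofcontents

\section{The model and the classification theorem} \label{sec:model}

\subsection{Spins and observables}

Let $\caC$ be a unitary fusion category with its canonical spherical trace $\tr$, and let $\Irr\caC \ni \I$ represent its simple objects. We write $\caC(a \to b)$ for morphism spaces, $d_a$ for quantum dimensions, and $\caD^2 = \sum_{a \in \Irr\caC} d_a^2$. The unitary Drinfeld center $\ZC$ is the category of objects of $\caC$ equipped with a unitary half-braiding, and $\Irr\ZC$ is its set of isomorphism classes of simple objects.

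Edges and faces of $\Z^2$ are regarded as closed subsets of $\R^2$, and edges point up or to the right. Each site $v$ carries the Hilbert space
\[
  \caH_v = \bigoplus_{a,b,c,d \in \Irr\caC} \caC(a \otimes b \to c \otimes d),
  \qquad
  \langle \phi, \psi \rangle = \frac{\tr(\phi^\dagger \psi)}{\sqrt{d_a d_b d_c d_d}} \quad \text{on each summand},
\]
where $a, b$ label the two incoming half-edges at $v$ and $c, d$ the two outgoing ones. For $W \subset \R^2$, let $\caA_W$ be the $\mathrm{C}^*$-tensor product of the algebras $\End(\caH_v)$ over $v \in W \cap \Z^2$, viewed inside $\caA = \caA_{\R^2}$. If $W$ is bounded then $\caA_W = \End(\caH_W)$ with $\caH_W = \bigotimes_{v \in W \cap \Z^2} \caH_v$, and its elements are called \emph{local}.

\subsection{The Hamiltonian}

For an edge $e$, let $A_e$ project onto the vectors for which the two halves of $e$ have the same label. The \emph{regular loop} is the linear combination $\caD^{-2} \sum_{a \in \Irr\caC} d_a \cdot (\text{loop labelled } a)$. For a face $f$, the operator $B_f \in \caA_f$ applies $\prod_{e \subset f} A_e$, inserts a regular loop in $f$, and fuses it into the four edges (see Section~\ref{subsec:lattice diagrams}). The $B_f$ are commuting orthogonal projectors \cite{LW, GHKPPS}, and the formal Hamiltonian is $-\sum_f B_f$. For bounded $W$ we put
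\[
  P_W = \prod_{f \subset W} B_f .
\]
Exactly one state $\omega^{\I}$ on $\caA$ satisfies $\omega^{\I}(B_f) = 1$ for all $f$ \cite{JNPW}. Its GNS representation $\pi^{\I}$, with cyclic vector $\Omega$, is the \emph{vacuum representation}.

\subsection{Anyon sectors}

A \emph{cone} is a set
\[
  \Lambda = \{ y \in \R^2 : (y - o) \cdot \hat v > \| y - o \| \cos(\theta/2) \}
\]
with apex $o \in \R^2$, unit axis $\hat v$, and opening angle $0 < \theta < 2\pi$.

\begin{definition}
An \emph{anyon representation} is a representation $\pi$ of $\caA$ that satisfies the \emph{superselection criterion}: for every cone $\Lambda$, the restrictions of $\pi$ and $\pi^{\I}$ to $\caA_\Lambda$ are unitarily equivalent. An \emph{irreducible anyon sector} is the unitary equivalence class of an irreducible anyon representation.
\end{definition}

\begin{theorem} \label{thm:main}
For every unitary fusion category $\caC$, there is a bijection between $\Irr\ZC$ and the irreducible anyon sectors of the Levin-Wen model over $\caC$. Moreover, every anyon representation is a direct sum of irreducible anyon representations.
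\end{theorem}

The first sentence is the main theorem of \cite{BK1}. The proof is completed in Section~\ref{subsec:proof}. If $\Irr\caC = \{\I\}$ then $\caA = \C$ and the theorem is trivial, so we assume from now on that $\caC$ has a simple object other than $\I$.

\section{Skein modules and tube algebras} \label{sec:tube}

\subsection{Cutting and filling}

By a \emph{surface} we mean a compact oriented piecewise linear surface $\Sigma$ with finitely many marked boundary points, each declared incoming or outgoing. A \emph{string diagram} on $\Sigma$ is an embedded oriented graph with objects of $\caC$ on its strands and morphisms at its interior vertices. It meets $\partial\Sigma$ exactly in the marked points, with the prescribed orientations and with labels in $\Irr\caC$. The \emph{skein module} $A(\Sigma)$ is the vector space spanned by string diagrams, modulo isotopy and \emph{local relations}: a linear combination of diagrams that agree outside an embedded disk is zero if the graphical calculus evaluates it to zero inside that disk.

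Disjoint unions of surfaces give tensor products of skein modules. If $\Sigma$ is a disk, the graphical calculus (\cite[Chapter~2]{TV}, \cite[Section~2]{Kirillov}) says that evaluation is an isomorphism
\begin{equation} \label{eq:disk}
  A(\Sigma) \simeq \bigoplus_{\underline b} \caC(\I \to \otimes \underline b).
\end{equation}
Here $\underline b$ runs over the labellings of the marked points, and $\otimes\underline b$ is the tensor product of the labels in order, dualised at incoming points.

The next two lemmas are standard, see \cite[Lemma~5.3 and Theorem~3.9]{Kirillov}. We prove them in Appendix~\ref{app:skein}.

\begin{lemma}[Cutting] \label{lem:cut}
Cut $\Sigma$ along an arc joining two unmarked boundary points. Mark an outgoing point on one copy of the arc and an incoming point on the other, and call the result $\Sigma'$. Let $A' \subset A(\Sigma')$ be spanned by the diagrams with equal labels at these two points. Then regluing is an isomorphism $A' \to A(\Sigma)$.
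\end{lemma}

\begin{lemma}[Filling] \label{lem:fill}
Let $\Sigma^\circ$ be obtained by removing finitely many small open disks from the interior of $\Sigma$. Let $B$ be the operator on $A(\Sigma^\circ)$ that inserts a regular loop around each of them. Then $B^2 = B$, and the inclusion $\Sigma^\circ \subset \Sigma$ induces an isomorphism $B\, A(\Sigma^\circ) \to A(\Sigma)$.
\end{lemma}

\subsection{Tube algebras}

Let $S$ and $S'$ be circles with finitely many marked points, each directed inwards or outwards. We write $T(S \to S')$ for the skein module of an annulus with inner boundary $S$ and outer boundary $S'$. Nesting annuli gives an associative product
\[
  T(S' \to S'') \times T(S \to S') \longrightarrow T(S \to S'').
\]
The \emph{tube algebra} is $\Tube_S = T(S \to S)$. Its unit $1_S$ is the diagram of radial strands, summed over all labellings. If $S$ is a boundary circle of a surface $\Sigma \subset \R^2$, then $\Tube_S$ acts on $A(\Sigma)$ by gluing a collar along $S$. This is a left action for an outer boundary and a right action for an inner one. Actions at different circles commute.

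Let $S_0$ have a single marked point. By Lemma~\ref{lem:cut} and Eq.~\eqref{eq:disk},
\[
  \Tube_{S_0} \simeq \bigoplus_{a,b,c \in \Irr\caC} \caC(c \otimes a \to b \otimes c),
\]
where one multiplies by composing and fusing the two $c$-strands. This is Ocneanu's tube algebra, whose structure is classical.

\begin{theorem}[{\cite{Izumi, Mueger}; see also \cite[Proposition~3.14]{PSV}}] \label{thm:ocneanu}
The algebra $\Tube_{S_0}$ is a finite direct sum of full matrix algebras, one for each $X \in \Irr\ZC$.
\end{theorem}

\subsection{Commutants of tube actions}

\begin{lemma} \label{lem:commutant}
\leavevmode
\begin{enumerate}
\item[(a)] If $\Sigma$ is a disk with boundary $S'$, then a linear operator on $A(\Sigma)$ that commutes with $\Tube_{S'}$ is a scalar.
\item[(b)] If $S$ and $S'$ both have marked points, then $\Tube_S$ and $\Tube_{S'}$ act faithfully on $T(S \to S')$, and each is the commutant of the other.
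\item[(c)] If $S$ has a marked point, then the center of $\Tube_S$ is isomorphic to $\C^{\Irr\ZC}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\phi \in \caC(\I \to \otimes\underline b)$ and $\psi \in \caC(\I \to \otimes\underline b')$. The morphism $\phi\psi^\dagger$, drawn in a collar, acts on \eqref{eq:disk} as the rank one operator $\eta \mapsto (\psi^\dagger\eta)\,\phi$. These operators span $\End A(\Sigma)$.

(b) There are finitely many $\alpha_i \in T(S \to S')$ and $\beta_i \in T(S' \to S)$ such that
\[
  1_S = \sum_i \beta_i \alpha_i .
\]
To see this, fuse the radial strands of $1_S$ using semisimplicity, so that in each term a single strand with a simple label crosses the middle circle of the annulus. Regard that circle as $S'$, lead the strand through one of its marked points, and label the other marked points by $\I$.

Let $\Phi$ commute with $\Tube_{S'}$ and let $\eta \in T(S \to S')$. Since $\eta\beta_i \in \Tube_{S'}$, we have
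\[
  \Phi(\eta) = \sum_i \Phi\big( (\eta\beta_i)\,\alpha_i \big) = \eta \sum_i \beta_i\, \Phi(\alpha_i).
\]
So $\Phi$ is the action of an element of $\Tube_S$. If $t \in \Tube_S$ acts as zero, then $t = \sum_i \beta_i (\alpha_i t) = 0$. The other half of the claim follows in the same way by factoring $1_{S'}$ through $S$.

(c) Mutual commutants have the same center. Apply (b) with $S' = S_0$, and Theorem~\ref{thm:ocneanu}.
\end{proof}

\section{Skein subspaces and compressions} \label{sec:skein subspaces}

\subsection{Lattice vectors as string diagrams} \label{subsec:lattice diagrams}

Let $C$ be a finite union of edges and faces, let $C_1$ be the union of the edges contained in $C$, and put $\Pi_C = \prod_{e \subset C} A_e$. Let $\Sigma_C$ be the set of points within $\ell^\infty$-distance $1/3$ of $C$, marked where its boundary crosses edges of the lattice. Cutting $\Sigma_{C_1}$ once across every edge of $C$ leaves a disk with four marked points around each site $v \in C$. By \eqref{eq:disk}, the skein module of this disk is $\caH_v$. Lemma~\ref{lem:cut} therefore gives a linear isomorphism
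\begin{equation} \label{eq:string-net}
  \Pi_C \caH_C \simeq A(\Sigma_{C_1}),
\end{equation}
which draws a product vector as a diagram along the lattice.

If $\gamma$ is a simple closed path of edges, then $\Sigma_\gamma$ is an annulus. For either of its boundary circles $S$ and any $t \in \Tube_S$, we define
\[
  \frt_S(t) \in \caA_\gamma
\]
to glue $t$ along $S$ on the subspace $\Pi_\gamma\caH_\gamma \simeq A(\Sigma_\gamma)$, and to vanish on its orthogonal complement. The operator $B_f$ is by definition the case where $\gamma = \partial f$, $S$ is the inner circle, and $t$ is the regular loop.

A \emph{lattice disk} is the compact set $D$ bounded by a simple closed path of edges. A \emph{hole} is an open rectangle $Q$ whose closure is a union of at least two faces. If $\overline Q \subset \interior D$ then $\Sigma_{D \setminus Q}$ is an annulus. Both of its boundary circles have marked points, the inner one because some edge runs through $Q$. The tube operators of the outer circle lie in $\caA_{\partial D}$, and those of the inner circle lie in $\caA_{\partial Q}$.

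\begin{lemma} \label{lem:skein subspace}
Let $C = D$ or $C = D \setminus Q$ as above. There is a linear isomorphism $P_C \caH_C \simeq A(\Sigma_C)$ with the following property. For each boundary circle $S$ of $\Sigma_C$ and each $t \in \Tube_S$, the operator $\frt_S(t)$ commutes with $P_C$ and acts on $P_C\caH_C$ by gluing $t$ along $S$.
\end{lemma}

\begin{proof}
The surface $\Sigma_{C_1}$ is $\Sigma_C$ with a small square removed from each face of $C$. Any boundary circle $S$ of $\Sigma_{C_1}$ is a boundary circle of $\Sigma_\gamma$, where $\gamma$ is $\partial D$, $\partial Q$, or the boundary of a face.

The operator $\frt_S(t) = \Pi_\gamma \frt_S(t) \Pi_\gamma$ changes labels only on the edges of $\gamma$ and on edges crossing $S$. The latter do not belong to $C$, so $\frt_S(t)$ commutes with $\Pi_C$. Under \eqref{eq:string-net} it acts by gluing $t$ along $S$, because the relations that bring the glued diagram back onto the lattice in $\Sigma_\gamma$ remain valid in the larger surface $\Sigma_{C_1}$.

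Every edge of $C$ lies in a face of $C$, so $P_C \leq \Pi_C$. By the previous paragraph, $P_C$ acts on $\Pi_C\caH_C$ as the operator $B$ of Lemma~\ref{lem:fill}, and that lemma provides the isomorphism. Gluing along a boundary circle of $\Sigma_C$ commutes with $B$ and with the inclusion $\Sigma_{C_1} \subset \Sigma_C$, which gives the remaining claims.
\end{proof}

\subsection{Compression of local observables}

\begin{proposition} \label{prop:disk}
If $D$ is a lattice disk and $x \in \caA_{\interior D}$, then $P_D\, x\, P_D = \omega^{\I}(x) P_D$.
\end{proposition}

\begin{proof}
The tube operators on $\partial D$ commute with $x$ by disjointness of supports, and with $P_D$ by Lemma~\ref{lem:skein subspace}. Hence $P_D x P_D$ is a multiple of $P_D$ by Lemma~\ref{lem:commutant}(a). Applying $\omega^{\I}$ identifies the multiple.
\end{proof}

We now repeat this argument on an annulus. From here on, $Q_n$ denotes the open square $(-n,n)^2$.

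\begin{proposition} \label{prop:annulus}
Let $Q$ be a hole. Choose $n_0$ with $\overline Q \subset Q_{n_0}$, and put $P_n = P_{\overline{Q_n} \setminus Q}$ for $n \geq n_0$. There is a finite dimensional $*$-algebra $\caN$ of local observables, with unit $P_{n_0}$, such that:
\begin{enumerate}
\item[(a)] for all $n \geq n_0$, the projector $P_n$ commutes with $\caN$, and $s \mapsto s P_n$ is a $*$-isomorphism of $\caN$ onto $P_n \caA_{Q_n} P_n$;
\item[(b)] the simple summands of $\caN$ are labelled by $\Irr\ZC$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S$ and $S'$ be the inner and outer boundary circles of $\Sigma_{\overline{Q_n} \setminus Q}$. Note that $S$ does not depend on $n$. For $x \in \caA_{Q_n \setminus Q}$, the operator $P_n x P_n$ commutes with $\frt_{S'}(\Tube_{S'}) \subset \caA_{\partial Q_n}$, as in the previous proof. By Lemmas~\ref{lem:skein subspace} and \ref{lem:commutant}(b), it equals $\frt_S(t) P_n$ for a unique $t \in \Tube_S$. Every $t$ occurs, as we may take $x = \frt_S(t)$. Since $\caA_{Q_n} = \caA_Q \otimes \caA_{Q_n \setminus Q}$ and $P_n$ acts trivially on the sites in $Q$, it follows that
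\[
  \kappa_n : \caA_Q \otimes \Tube_S^{\mathrm{op}} \longrightarrow P_n \caA_{Q_n} P_n, \qquad y \otimes t \longmapsto y\, \frt_S(t)\, P_n,
\]
is bijective and multiplicative. Its range is thus an algebra, and it is visibly closed under adjoints.

Put $\caN = P_{n_0} \caA_{Q_{n_0}} P_{n_0}$. The formula for $\kappa_{n_0}$ shows that $\caN$ commutes with $P_n$, so $s \mapsto sP_n$ preserves adjoints. This map equals $\kappa_n \circ \kappa_{n_0}^{-1}$, which proves (a). Since $\caA_Q$ is a full matrix algebra, (b) follows from Lemma~\ref{lem:commutant}(c).
\end{proof}

\section{Anyon states and their representations} \label{sec:anyon states}

For a representation $\pi$ of $\caA$ and a set $W \subset \R^2$, let $p_\pi(W)$ be the projector onto the vectors fixed by $\pi(B_f)$ for all $f \subset W$. It is the strong limit of the decreasing sequence $\pi(P_{W \cap \overline{Q_n}})$, so it belongs to $\pi(\caA_W)''$. For a hole $Q$, let $\Sec(Q)$ be the set of unitary equivalence classes of irreducible representations $\pi$ with $p_\pi(Q^c) \neq 0$.

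\begin{proposition} \label{prop:hole}
For every hole $Q$ there is a bijection $X \mapsto [\pi_Q^X]$ from $\Irr\ZC$ onto $\Sec(Q)$. Every representation $\pi$ with $p_\pi(Q^c) \neq 0$ has a subrepresentation equivalent to some $\pi_Q^X$.
\end{proposition}

\begin{proof}
Take $\caN$ and $P_n$ from Proposition~\ref{prop:annulus}. For $x \in \caA_{Q_n}$ with $n \geq n_0$ there is a unique $E(x) \in \caN$ such that
\begin{equation} \label{eq:E}
  P_n\, x\, P_n = E(x) P_n .
\end{equation}
Multiplying by $P_{n+1}$ on the left and on the right shows that $E(x)$ does not depend on $n$. Since $s \mapsto sP_n$ is a $*$-isomorphism, $E$ is linear, positive and contractive, and $E(1) = P_{n_0}$. It extends by continuity to all of $\caA$.

Choose a minimal projector $q_X$ in the summand of $\caN$ labelled by $X$. Then
\[
  q_X E(x) q_Y = \delta_{XY}\, \omega_Q^X(x)\, q_X
\]
defines states $\omega_Q^X$ on $\caA$. Given any representation $\pi$, put $p = p_\pi(Q^c)$. Then $r_X = \pi(q_X)\,p$ is a projector in $\pi(\caA)''$, namely the strong limit of $\pi(q_X P_n)$. Letting $n \to \infty$ in \eqref{eq:E} gives $p\,\pi(x)\,p = \pi(E(x))\,p$, and hence
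\begin{equation} \label{eq:key}
  r_X\, \pi(x)\, r_Y = \delta_{XY}\, \omega_Q^X(x)\, r_X \qquad \text{for all } x \in \caA .
\end{equation}

We first apply this to the GNS representation $\pi_Q^X$ of $\omega_Q^X$, with cyclic vector $\xi$. As $E(q_X P_n) = q_X$, we have $\omega_Q^X(q_X P_n) = 1$ for all $n$, so $r_X \xi = \xi$. Now \eqref{eq:key} gives $r_Y\, \pi_Q^X(x)\, \xi = \delta_{XY}\, \omega_Q^X(x)\, \xi$, which means that
\[
  r_Y = \delta_{XY}\, |\xi\rangle\langle\xi| \qquad \text{in the representation } \pi_Q^X .
\]
An operator commuting with $\pi_Q^X(\caA)$ commutes with $r_X$. It therefore has the cyclic vector $\xi$ as an eigenvector, and is a scalar. So $\pi_Q^X$ is irreducible, and its class lies in $\Sec(Q)$. These classes are distinct, because $r_Y$ is non-zero in $\pi_Q^X$ only for $Y = X$.

Finally, let $\pi$ be any representation with $p \neq 0$. Then $s \mapsto \pi(s)\,p$ is a non-zero representation of $\caN$, so $r_X \neq 0$ for some $X$. By \eqref{eq:key}, a unit vector in the range of $r_X$ induces the state $\omega_Q^X$. It generates a subrepresentation equivalent to $\pi_Q^X$, which is all of $\pi$ if $\pi$ is irreducible.
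\end{proof}

\begin{corollary} \label{cor:independent}
The set $\Sec = \Sec(Q)$ does not depend on the hole $Q$.
\end{corollary}

\begin{proof}
If $Q \subset Q'$ then $\Sec(Q) \subset \Sec(Q')$. Both sets have the same finite cardinality, so they are equal. Any two holes are contained in a third.
\end{proof}

\section{The superselection criterion} \label{sec:criterion}

Fix a cone $\Lambda$ with apex $o$ and axis $\hat v$.

\subsection{Agreement with the vacuum on a cone}

\begin{lemma} \label{lem:agree}
There is a hole $Q$ such that every state $\psi$ with $\psi(B_f) = 1$ for all $f \subset Q^c$ agrees with $\omega^{\I}$ on $\caA_\Lambda$.
\end{lemma}

\begin{proof}
For $\lambda \geq 0$, the distance from $o - \lambda\hat v$ to $\Lambda$ is a fixed positive multiple of $\lambda$. So there is a ray at distance at least $5$ from $\Lambda$. Let $Q$ be a $1 \times 2$ hole whose closure meets this ray. The union $K$ of $\overline Q$ and the ray is connected and unbounded, and no face meets both $K$ and $\Lambda$.

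Let $x \in \caA_\Lambda$ be local. It is supported in $\Lambda_R = \{ y \in \Lambda : \|y - o\| < R \}$ for some $R > 0$. Let $U$ be the union of the faces that meet $\Lambda_R$, and let $D$ be the union of $U$ with the bounded components of its complement. Then $\Lambda_R \subset \interior D$, and $D$ is disjoint from $K$.

The set $D$ is a lattice disk. Indeed, its faces are connected through shared edges because $\Lambda_R$ is open and connected, and its complement is connected. It cannot contain just two diagonally opposite faces at a site, since a closed curve in $D$ through that site would separate the other two. So $D$ is a compact connected planar surface with connected complement.

As $D \subset Q^c$ we have $\psi(P_D) = 1$. Proposition~\ref{prop:disk} gives $\psi(x) = \psi(P_D x P_D) = \omega^{\I}(x)$.
\end{proof}

\subsection{From states to representations}

We use two standard facts about a von Neumann algebra $\caM$ on a separable Hilbert space \cite[Theorem~8.2.8 and Corollary~6.3.5]{KR}.
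\begin{enumerate}
\item[(V1)] If $\caM$ has no normal tracial state, then it is properly infinite.
\item[(V2)] Two properly infinite projectors of $\caM$ with the same central support are Murray-von Neumann equivalent.
\end{enumerate}

\begin{lemma} \label{lem:infinite}
If $\pi$ has a cyclic vector $\xi$ that is fixed by all but finitely many $\pi(B_f)$, then $\pi(\caA_\Lambda)'$ is properly infinite.
\end{lemma}

\begin{proof}
Choose faces $f_k \subset \Lambda^c$ tending to infinity. For local $x$, the vector $\pi(x)\xi$ is fixed by $\pi(B_{f_k})$ for all large $k$. Hence $\pi(B_{f_k}) \to 1$ strongly. A normal tracial state $\tau$ on $\pi(\caA_\Lambda)'$ would thus satisfy $\tau(\pi(B_{f_k})) \to 1$. But $\tau \circ \pi$ is the normalised trace on the matrix algebra $\caA_{f_k}$, so
\[
  \tau(\pi(B_{f_k})) = \operatorname{rank} B_{f_k} / \dim \caH_{f_k}.
\]
This number does not depend on $k$. It is less than $1$, because $\caC$ has at least two simple objects and so $B_f \leq A_e \neq 1$ for $e \subset f$. Therefore no such $\tau$ exists, and (V1) applies.
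\end{proof}

\begin{proposition} \label{prop:criterion}
Every class in $\Sec$ is an irreducible anyon sector.
\end{proposition}

\begin{proof}
Let $[\pi] \in \Sec$. Given a cone $\Lambda$, take $Q$ from Lemma~\ref{lem:agree}. By Corollary~\ref{cor:independent} there is a unit vector $\xi$ in the range of $p_\pi(Q^c)$, and it is cyclic because $\pi$ is irreducible. Put $\caM = (\pi \oplus \pi^{\I})(\caA_\Lambda)'$, which acts on a separable Hilbert space. Let $h_1, h_2 \in \caM$ project onto the two summands. Let $g_1 \leq h_1$ and $g_2 \leq h_2$ project onto the closures of $\pi(\caA_\Lambda)\xi$ and $\pi^{\I}(\caA_\Lambda)\Omega$.

By Lemma~\ref{lem:agree}, the map $\pi(x)\xi \mapsto \pi^{\I}(x)\Omega$ for $x \in \caA_\Lambda$ extends to a partial isometry in $\caM$ from $g_1$ to $g_2$. So $g_1$ and $g_2$ have the same central support $z$. The range of $z$ is invariant under $\caM \supset (\pi \oplus \pi^{\I})(\caA_{\Lambda^c})$. Since $\xi$ and $\Omega$ are cyclic for $\caA = \caA_{\Lambda^c} \otimes \caA_\Lambda$, we get $g_i \leq h_i \leq z$. Thus $h_1$ and $h_2$ both have central support $z$.

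They are properly infinite by Lemma~\ref{lem:infinite}, as $h_1 \caM h_1 \simeq \pi(\caA_\Lambda)'$ and $h_2 \caM h_2 \simeq \pi^{\I}(\caA_\Lambda)'$. By (V2) there is a partial isometry in $\caM$ from $h_1$ to $h_2$. It is a unitary equivalence between the restrictions of $\pi$ and $\pi^{\I}$ to $\caA_\Lambda$.
\end{proof}

\section{Completeness} \label{sec:completeness}

\subsection{Vectors with finitely many excitations are dense}

\begin{proposition} \label{prop:dense}
If $\pi$ is an anyon representation, then $p_\pi(Q_n^c) \to 1$ strongly as $n \to \infty$.
\end{proposition}

\begin{proof}
The half planes $\Lambda_\pm = \{ y \in \R^2 : \pm y_1 > -1/2 \}$ are cones, and every face lies in one of them. Since the $B_f$ commute,
\[
  p_\pi(Q_n^c) = p_\pi(\Lambda_+ \setminus Q_n)\; p_\pi(\Lambda_- \setminus Q_n).
\]
In the vacuum representation each factor tends strongly to $1$, because for local $x$ it fixes $\pi^{\I}(x)\Omega$ once $n$ is large. A unitary equivalence between $\pi^{\I}$ and $\pi$ on $\caA_{\Lambda_\pm}$ carries $p_{\pi^{\I}}(\Lambda_\pm \setminus Q_n)$ to $p_\pi(\Lambda_\pm \setminus Q_n)$ for all $n$. So both factors tend strongly to $1$ in $\pi$ as well, and so does their product.
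\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} \label{subsec:proof}

\begin{proof}
By Proposition~\ref{prop:criterion}, the set $\Sec$ consists of irreducible anyon sectors. Conversely, an irreducible anyon representation $\pi$ has $p_\pi(Q_n^c) \neq 0$ for some $n$ by Proposition~\ref{prop:dense}, so its class lies in $\Sec(Q_n) = \Sec$. For any fixed hole $Q$, the map $X \mapsto [\pi_Q^X]$ of Proposition~\ref{prop:hole} is therefore a bijection from $\Irr\ZC$ onto the irreducible anyon sectors.

Now let $\pi$ be an arbitrary anyon representation. By Proposition~\ref{prop:dense}, every non-zero subrepresentation $\rho$ of $\pi$ has $p_\rho(Q_n^c) \neq 0$ for some $n$. By Proposition~\ref{prop:hole}, $\rho$ then contains a representation whose class lies in $\Sec$. A maximal orthogonal family of such subrepresentations of $\pi$ thus has zero orthogonal complement, and $\pi$ is their direct sum.
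\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:cut} and \ref{lem:fill}} \label{app:skein}

Both arguments follow \cite{Kirillov}.

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
For each object $u$ and each $a \in \Irr\caC$, choose a basis $w_{a,i}$ of $\caC(a \to u)$ with $w_{a,i}^\dagger w_{a,j} = \delta_{ij}\,\id_a$. By semisimplicity,
\begin{equation} \label{eq:fusion}
  \id_u = \sum_{a,i} w_{a,i}\, w_{a,i}^\dagger .
\end{equation}
If $g : u \to u'$ is a morphism and $w'_{a,j}$ is such a basis for $u'$, then
\begin{equation} \label{eq:natural}
  \sum_i g\, w_{a,i} \otimes_{\C} w_{a,i}^\dagger = \sum_j w'_{a,j} \otimes_{\C} (w'_{a,j})^\dagger g ,
\end{equation}
because on both sides the coefficient of $w'_{a,j} \otimes_{\C} w_{a,i}^\dagger$ is the scalar $(w'_{a,j})^\dagger g\, w_{a,i}$.

We construct an inverse to regluing. Given a diagram transversal to the arc, let $u$ be the tensor product of the strands crossing it. Insert \eqref{eq:fusion} and cut the $a$-strand to obtain an element of $A'$. By \eqref{eq:natural}, this element does not depend on the bases, and it does not change when a vertex, a cup or a cap is pushed across the arc. A generic isotopy consists of such moves and of isotopies that keep the diagram transversal, so the element is an isotopy invariant. It also respects local relations, since the disk of a local relation can be shrunk and moved off the arc. We obtain a linear map $A(\Sigma) \to A'$. Cutting and then regluing is the identity by \eqref{eq:fusion}. Regluing and then cutting is the identity because for $u = a$ we may use the basis $\{\id_a\}$.
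\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fill}]
We first show that a strand can be moved across a removed disk that is encircled by a regular loop. Let a strand labelled $u$ pass on the left, and fuse it with each $a$-loop by means of \eqref{eq:fusion}. In terms of bases $y_i$ of $\caC(b \to u \otimes a)$ with $\tr(y_i^\dagger y_j) = \delta_{ij}$, the result is
\[
  \caD^{-2} \sum_{a,b,i} d_a d_b\, \Gamma_{a,b,i}.
\]
In the diagram $\Gamma_{a,b,i}$, a $b$-arc passes on the left of the disk and an $a$-arc on the right. They meet at vertices $y_i$ and $y_i^\dagger$, where the two ends of the $u$-strand are attached. Bending legs preserves the trace pairing, and the weight $d_a d_b$ is symmetric. Hence we get the same sum by letting the $u$-strand pass on the right and fusing it with the $b$-loops of a regular loop.

Let $\iota : A(\Sigma^\circ) \to A(\Sigma)$ be induced by inclusion. Given a diagram on $\Sigma$, isotope it off the removed disks and apply $B$. Two ways of doing so differ by isotopies in $\Sigma^\circ$ and by moving strands across the disks, so they give the same result. A local relation can be shrunk into $\Sigma^\circ$, so we obtain a linear map $\jmath : A(\Sigma) \to A(\Sigma^\circ)$ with $\jmath\,\iota = B$. A contractible regular loop evaluates to $\caD^{-2} \sum_a d_a^2 = 1$, so $\iota\,\jmath = \id$. It follows that $B$ is an idempotent and that $\iota$ maps its range isomorphically onto $A(\Sigma)$.
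\end{proof}

\end{document}
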